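\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bN}{\bar N}
\newcommand{\bD}{\bar D}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{On Gaussian MACs with Stop-Feedback: Logarithmic Backoff on the Faces and Square-Root Backoff at the Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stop-feedback codes for the two-user Gaussian multiple access channel (MAC) with expected power constraints, mean decoding time $N$ and fixed error probability $\eps$. The bounds of Truong and Tan leave a gap of order $\sqrt N$ along the whole boundary of the $\eps$-capacity region. We show that a backoff of order $\sqrt N$ is necessary at the two corner points and nowhere else. On the single-user faces the optimal backoff is $\log N+O(1)$. In particular, the largest stop-feedback code for the additive white Gaussian noise (AWGN) channel has $\log M=NC/(1-\eps)-\log N+O(1)$, which closes the Polyanskiy--Poor--Verd\'u gap for this channel. On the sum-rate face the backoff is also $\log N+O(1)$ among codes whose inputs do not combine coherently. For arbitrary codes we determine it there up to $O(N^{0.46})$. The converses compare the behavior of a code under slightly different scalings of one noise sequence.
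\end{abstract}

\section{Introduction}
\subsection{Background and Related Works}
A receiver that may choose when to decode can approach capacity much faster than one that may not. For a discrete memoryless channel (DMC) of capacity $C$, Polyanskiy, Poor and Verd\'u~\cite{PPV} proved that the largest variable-length feedback code with mean length $N$ and error probability $\eps$ satisfies
\begin{equation}\label{eq:ppv}
\frac{NC}{1-\eps}-\log N+O(1)\le\log M^*\le\frac{NC}{1-\eps}+O(1).
\end{equation}
Their lower bound needs only \emph{stop-feedback}, in which the encoder learns nothing except when to stop. With full feedback, the coefficient of $\log N$ is now known to be $-C/D_{\max}$ whenever the largest divergence $D_{\max}$ between two rows of the channel is finite. Achievability is due to Yavas and Tan~\cite{YT} and the converse to Yavas~\cite{Yavas}, who lists the coefficient for stop-feedback as an open problem. The AWGN channel has $D_{\max}=\infty$, and the best stop-feedback bounds for it have remained those in~\eqref{eq:ppv}; see~\cite[Table~I]{YKE}.

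Stop-feedback codes for the discrete MAC were studied by Trillingsgaard and Popovski~\cite{TP}. The work closest to ours is that of Truong and Tan~\cite[Thm.~1]{TT} on the Gaussian MAC. They achieve each of the three constraints of the $\eps$-capacity region with a backoff of order $\sqrt N$, give a converse with remainder $O(1)$, and ask for better second-order terms. Yavas, Kostina and Effros~\cite{YKE} later achieved a backoff of $\log N+O(1)$ in the sum rate of the discrete MAC. On the other hand, Trillingsgaard \emph{et al.}~\cite{TYDP} showed that a square-root backoff can be unavoidable on a broadcast channel, where the transmitter has to wait for the slowest decoder.

Converses for MACs must control the inner product of the two codewords. For fixed-length codes this has been done by wringing~\cite{Dueck,Ahlswede,Kosut}, and the second-order region of the Gaussian MAC was recently determined by Tan~\cite{TanA,TanB}.

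\subsection{Main Contributions}
Our first contribution is a converse with the term $-\log N$ for Gaussian stop-feedback codes. The idea is to show that, when the decoder stops, the total likelihood of the \emph{incorrect} codewords has not dropped below its nominal value by more than a constant factor. We prove this by inflating the noise at two different scales and using convexity. The log-density of a Gaussian mixture is convex up to a quadratic term; this standard fact also underlies the work of Eldan and Lee~\cite{EL}.

Our second contribution is a lower bound of order $\sqrt N$ on the backoff at the corner points, valid for all codes. As in~\cite{TYDP}, the cause is that one stopping time has to serve two information densities. The proof needs a bound on the correlation that stopping creates between the two inputs. We obtain it by partitioning the codebooks, in the spirit of wringing.

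Finally, we sharpen the analysis of the threshold scheme in~\cite{TP,TT}. This removes the $\sqrt N$ term away from the corners, as was done for discrete channels in~\cite{YKE}, and lowers its coefficient at the corners.

\subsection{Paper Organization}
Section~\ref{sec:main} gives the model and the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converses, and Section~\ref{sec:end} lists what remains open. Three technical lemmas are proved in the appendices.

\section{Gaussian MAC with Stop-Feedback}\label{sec:main}
\subsection{Notation, Channel Model and Definitions}
\subsubsection{Notation}
Logarithms are natural and $\mathsf C(x):=\frac12\log(1+x)$. We write $\E[X;\cF]$ for $\E[X1_{\cF}]$. The symbols $\|x\|_{r,n}$ and $\langle x,y\rangle_{r,n}$ denote the Euclidean norm and inner product over the coordinates $r<t\le n$. The letters $K$ and $c$ denote positive constants that may change from line to line. These constants, those in $O(\cdot)$, and the meaning of ``large'' depend only on the powers and on $\eps$.

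\subsubsection{Channel Model}
The output at time $t$ is $Y_t=X_{1t}+X_{2t}+Z_t$, where the $Z_t$ are i.i.d.\ $\cN(0,1)$. We fix $P_1,P_2>0$ and $\eps\in(0,1)$.

\subsubsection{Basic Definitions}
\begin{definition}
An $(M_1,M_2,N,P_1,P_2,\eps)$ \emph{stop-feedback code} has independent random variables $U_1,U_2$, where $U_j$ is known to encoder $j$ and to the receiver, and independent messages $W_j$, uniform on $\{1,\dots,M_j\}$. The inputs are $X_{jt}=f_t^{(j)}(U_j,W_j)$. The receiver has a stopping time $\tau$ of $\{\sigma(U_1,U_2,Y^n)\}_{n\ge0}$ and forms estimates $(\hat W_1,\hat W_2)$ from $(U_1,U_2,Y^\tau)$. We require
\begin{equation}\label{eq:code}
\E\tau\le N,\qquad \E\sum_{t\le\tau}X_{jt}^2\le P_j\,\E\tau\quad(j=1,2),\qquad \Pp[(\hat W_1,\hat W_2)\ne(W_1,W_2)]\le\eps .
\end{equation}
The code is \emph{incoherent} if, in addition,
\begin{equation}\label{eq:incoh}
\E\sum_{t\le\tau}(X_{1t}+X_{2t})^2\le(P_1+P_2)\,\E\tau .
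\end{equation}
\end{definition}
No energy is charged after time $\tau$, because the encoders then fall silent, as they do in the achievability proof of~\cite{TT}. Put $P_3:=P_1+P_2$, $M_3:=M_1M_2$ and $\bN:=N/(1-\eps)$. For $k=1,2,3$ define
\begin{equation}
C_k:=\mathsf C(P_k),\qquad L_k:=\frac{P_k}{(1+P_k)C_k^2},\qquad \Delta_k:=\bN C_k-\log M_k .
\end{equation}
Thus $\Delta_k$ is the backoff from the $k$-th constraint of the $\eps$-capacity region.

\subsection{Main Results and Discussions}
\begin{theorem}\label{thm:ach}
There is a constant $K_1$ with the following property for all large $N$. Let $d_k:=(\Delta_k-\log N)/C_k-K_1$. If $d_1,d_2,d_3\ge0$ and
\begin{equation}\label{eq:hyp}
4d_jd_3\ge(L_j+L_3)\bN,\qquad j=1,2,
\end{equation}
then an incoherent $(M_1,M_2,N,P_1,P_2,\eps)$ stop-feedback code exists.
\end{theorem}

\begin{theorem}\label{thm:conv}
For all large $N$, every $(M_1,M_2,N,P_1,P_2,\eps)$ stop-feedback code satisfies
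\begin{align}
\Delta_j&\ge\log N-K,&&j=1,2,\label{eq:c1}\\
\Delta_3&\ge-KN^{11/24}\log N,\label{eq:c2}\\
\Delta_j+\Delta_3&\ge c\sqrt N,&&j=1,2.\label{eq:c3}
\end{align}
Every incoherent code also satisfies
\begin{equation}\label{eq:c4}
\Delta_3\ge\log N-K.
\end{equation}
\end{theorem}

When $M_2=1$ the receiver can subtract the second input, and the two theorems give the following expansion.
\begin{corollary}\label{cor:awgn}
The largest size of a stop-feedback code for the AWGN channel with expected power $P$ satisfies
\[
\log M^*(N,P,\eps)=\frac{N\,\mathsf C(P)}{1-\eps}-\log N+O(1).
\]
\end{corollary}

Next let $R_1,R_2>0$ be a boundary point of the pentagon $\{R_1\le C_1,\ R_2\le C_2,\ R_1+R_2\le C_3\}$. Let $b^*(N)$ be the infimum of all $b$ for which some code has $\log M_j\ge(\bN-b)R_j$ for $j=1,2$. Such a code has $\Delta_k\le bC_k$ for each active constraint $k$. If equality holds up to rounding and $b=o(N)$, the inactive constraints have $d_k=\Theta(N)$. The theorems therefore yield the following, with constants that may also depend on $(R_1,R_2)$.
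\begin{corollary}
\begin{enumerate}
\item If only $R_j\le C_j$ is active, then $b^*(N)=(\log N)/C_j+O(1)$.
\item If only the sum constraint is active, then $-O(N^{0.46})\le b^*(N)\le(\log N)/C_3+O(1)$. Among incoherent codes, $b^*(N)=(\log N)/C_3+O(1)$.
\item At the corner where $R_j=C_j$ and $R_1+R_2=C_3$,
\[
c\sqrt N\le b^*(N)\le\tfrac12\sqrt{(L_j+L_3)\bN}+O(\log N).
\]
\end{enumerate}
\end{corollary}

We make three remarks.
\begin{enumerate}
\item The achievability part of~\cite[Thm.~1]{TT} requires $d_k\ge A\sqrt{\bN}+O(1)$ for all three $k$, with a constant $A\ge\frac12(\sqrt{L_1}+\sqrt{L_2}+\sqrt{L_3})$. Condition~\eqref{eq:hyp} is weaker, even at the corners.
\item The sum-rate converse in~\cite{TT} obtains~\eqref{eq:incoh} from the independence of the inputs. This is valid, after subtracting means, if the encoders are also charged for the symbols after time $\tau$. It does not follow from~\eqref{eq:code}, because $X_{1t}$ and $X_{2t}$ can be correlated given $\{\tau\ge t\}$. Thus~\eqref{eq:c4} improves that converse by $\log N$ for all the codes that its proof covers, and~\eqref{eq:c2} supplies a converse for the others. The bounds~\eqref{eq:c1}--\eqref{eq:c3} and Corollary~\ref{cor:awgn} do not assume incoherence.
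\item The proof of~\eqref{eq:c1} uses the fact that the codewords do not depend on past outputs. It does not apply to codes with full feedback.
\end{enumerate}

\section{Achievability Proof}\label{sec:ach}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Let $U_j$ contain $M_j$ infinite codewords with i.i.d.\ $\cN(0,P_j)$ entries. For each pair of messages, the receiver tracks the information densities $i(x_1^n;Y^n|x_2^n)$, $i(x_2^n;Y^n|x_1^n)$ and $i(x_1^n,x_2^n;Y^n)$. Their thresholds are $\gamma_k:=\log M_k+\log N$ for $k=1,2,3$. The receiver stops as soon as some pair has exceeded each of its three thresholds at least once, and outputs such a pair.

Consider a pair that is wrong only in message $1$, only in message $2$, or in both, and call these cases $k=1,2,3$. The exponential of its $k$-th density is a nonnegative martingale with mean one. By Ville's inequality, that density ever exceeds $\gamma_k$ with probability at most $e^{-\gamma_k}$. The error probability is therefore at most $3/N$.

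For the transmitted pair, the $k$-th density $i_k(n)$ is a random walk with increments
\[
C_k+\frac{(X_{kt}+Z_t)^2}{2(1+P_k)}-\frac{Z_t^2}{2},\qquad X_{3t}:=X_{1t}+X_{2t}.
\]
These have mean $C_k$ and variance $L_kC_k^2$. The covariance of the increments of $i_j$ and $i_3$ is $\frac12\big(\frac{P_j}{1+P_j}+\frac{P_j}{1+P_3}\big)>0$. Let $\tau_k$ be the first time that $i_k$ exceeds $\gamma_k$, and put $\beta_k:=i_k(\tau_k)/C_k-\tau_k$. Then
\begin{equation}\label{eq:tauk}
\tau_k=\bN-K_1-d_k-\beta_k+\big(i_k(\tau_k)-\gamma_k\big)/C_k .
\end{equation}
Lorden's inequality~\cite{Lorden} states that a random walk with increments $\xi$ of positive mean overshoots any nonnegative level by at most $\E[(\xi^+)^2]/\E\xi$ on average. Hence the last term in~\eqref{eq:tauk} has mean $O(1)$. Here and below, $O(1)$ does not depend on $K_1$. Wald's identities give $\E\beta_k=0$, so $\E\tau_k\le\bN$ if $K_1$ is large. They also give $\E\beta_k^2=L_k\E\tau_k\le L_k\bN$. Moreover $\E\beta_j\beta_3\ge0$, since it is a positive multiple of $\E\min(\tau_j,\tau_3)$. By the Cauchy--Schwarz inequality and~\eqref{eq:hyp},
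\begin{equation}\label{eq:pair}
\E\min(d_j+\beta_j,\,d_3+\beta_3)\ge\tfrac12\Big(d_j+d_3-\sqrt{(d_j-d_3)^2+(L_j+L_3)\bN}\Big)\ge0 .
\end{equation}

We claim that $\E\min_k(d_k+\beta_k)\ge-O(1)$. Since
\[
C_1d_1+C_2d_2-C_3d_3=(C_1+C_2-C_3)(\bN-K_1)-\log N
\]
and $C_1+C_2>C_3$, we may assume by symmetry that $d_2\ge cN$. If $d_1,d_3\ge d_2/2$, the claim holds because $\E|\beta_k|=O(\sqrt N)$. Otherwise $d_k<d_2/2$ for some $k\in\{1,3\}$. Including $d_2+\beta_2$ in the minimum in~\eqref{eq:pair}, with $j=1$, then lowers it by at most
\[
(\beta_k-\beta_2-d_2/2)^+\le(\beta_k-\beta_2)^2/(2d_2),
\]
which has mean $O(1)$. This proves the claim, and~\eqref{eq:tauk} gives $\E\max_k\tau_k\le\bN-K_1+O(1)$.

The receiver stops no later than $\max_k\tau_k$. As in~\cite{PPV}, we also let it stop at time $0$ with probability $\eps-3/N$, using a coin included in $U_1$. The error probability is then at most $\eps$, and
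\[
\E\tau\le(1-\eps+3/N)(\bN-K_1+O(1))\le N
\]
for a large enough $K_1$. Finally, $\{\tau\ge t\}$ is independent of $(X_{1t},X_{2t})$. So the power constraints and~\eqref{eq:incoh} hold with equality.
\end{IEEEproof}

\section{Converse Proofs}\label{sec:conv}
We prove inequalities for single-user systems in which time and energy are priced rather than constrained. We then apply them to the MAC for each value of $(U_1,U_2)$.

\subsection{Single-User Systems}
Fix $P>0$ and put
\[
C:=\mathsf C(P),\qquad \nu:=\frac1{2(1+P)},\qquad c_0:=C-\nu P>0 .
\]
A \emph{system} has a message $W$, uniform on $e^{\ell}$ values, and finite-valued side information $V$ at the receiver. Given $V$, the message is uniform on $e^{\ell-\iota}$ values, where $\iota=\iota(V)\ge0$. The inputs are $X_t=x_t(V,W)$ and the outputs are $Y_t=X_t+Z_t$, with $Z$ independent of $(V,W)$. The receiver has a stopping time $\tau$ of $\{\sigma(V,Y^n)\}$ and an estimate $\hat W$ based on $(V,Y^\tau)$. Let $\cC:=\{\hat W=W\}$. The \emph{cost} $\Gamma_n$ and the \emph{excess} $D$ are
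\begin{equation}
\Gamma_n:=\sum_{t\le n}(c_0+\nu X_t^2),\qquad D:=\E\Gamma_\tau+2\,\E\iota-\ell\,\Pp(\cC).
\end{equation}
We always assume that $\E\Gamma_\tau<\infty$, and we write $\bD:=D+5$.

Under the reference measure $\Q$, let $V$ keep its law and let the $Y_t$ be i.i.d.\ $\cN(0,1+P)$, independent of $V$. The log-likelihood ratio of message $w$ against $\Q$, and the likelihood ratio of the output, are
\begin{equation}\label{eq:in}
i_n(w):=nC+\nu\|Y\|_{0,n}^2-\tfrac12\|Y-x(V,w)\|_{0,n}^2,\qquad \Lambda_n:=\sum_w\Pp(w|V)\,e^{i_n(w)} .
\end{equation}
Write $i_n:=i_n(W)$, and define $\Omega:=i_\tau-(\ell-\iota)1_{\cC}$ and $\zeta:=\sup_{n\ge0}(0.9\,\Gamma_n-i_n)$. The next two lemmas are proved in Appendix~\ref{app:typ}.

\begin{lemma}\label{lem:basic}
We have $\E\Omega\le D-\E\iota$ and $\E\Omega^-\le2$. Consequently $\bD\ge1$ and $\E|\Omega|+\E\iota\le\bD$. Moreover, $\Pp(\zeta>y)\le e^{-cy}$ for $y\ge0$, and $\E[\Gamma_\tau;\cC^c]\le K\bD$.
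\end{lemma}

For a suitable constant $K_0$, let $\cT_a$ be the event on which the following hold.
\begin{itemize}
\item[(T1)] $\hat W=W$ and $|i_\tau-\ell|\le2a$.
\item[(T2)] $\Lambda_n\le e^{3a}$ for all $n\le\tau$.
\item[(T3)] For all $0\le r<n\le\tau$, with $h=n-r$, each of $\|Y\|^2_{r,n}-(1+P)h$, $\|Z\|_{r,n}^2-h$ and $\langle X,Z\rangle_{r,n}$ is at most $K_0(\sqrt{ah}+a)$ in absolute value.
\end{itemize}

\begin{lemma}[Typical Runs]\label{lem:typ}
If $\ell$ is large and $\ell^{1/10}\le a\le\ell^{3/4}$, then
\begin{equation}\label{eq:typ}
\Pp\big((\cC\cup\{\tau>a\})\setminus\cT_a\big)\le K\bD/a .
\end{equation}
On $\cT_a$, for all $0\le r<n\le\tau$ and $h=n-r$,
\begin{equation}\label{eq:incr}
|i_n-i_r-Ch|\le K(\sqrt{ah}+a),\qquad \|X\|_{r,n}^2\le K(h+a),\qquad |\tau-\ell/C|\le K\sqrt{a\ell}.
\end{equation}
\end{lemma}

\subsection{Inflating the Noise}
Fix an integer $m\ge a$ and a number $\delta>0$. Let $Z^\delta$ be obtained from $Z$ by multiplying the coordinates $m<t\le2m$ by $1+\delta$. A superscript $\delta$ on a variable or event means that it is evaluated at $(V,W,Z^\delta)$, with the same encoder and receiver. We use three facts.

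First, $\{\tau^\delta>m\}=\{\tau>m\}$.

Second, given $V$, $W$ and $Z_1,\dots,Z_m$, the relative entropy of $Z^\delta$ with respect to $Z$ is at most $m\delta^2$. By Pinsker's inequality, the two conditional laws are within total variation distance $\delta\sqrt m$.

Third, \eqref{eq:in} and (T3) show that on $\cT_a\cap\{\tau\ge2m\}$, for every $n\ge2m$,
\begin{equation}\label{eq:shift}
i_n^\delta-i_n=2\nu\delta\langle X,Z\rangle_{m,2m}-\nu P(2\delta+\delta^2)\|Z\|_{m,2m}^2=-\frac{P}{1+P}\,\delta m+O\big(\delta\sqrt{am}+\delta^2m\big).
\end{equation}

\subsection{The Logarithmic Backoff}
\begin{lemma}\label{lem:log}
Every system with $\iota=0$ and $\ell\ge1$ satisfies $D\ge\Pp(\cC)\log\ell-K$.
\end{lemma}
\begin{IEEEproof}
We may assume that $\ell$ is large and $D\le\log\ell$. Take
\[
m=\lfloor\ell/(3C)\rfloor,\qquad a=\ell^{0.1},\qquad \delta_1=\ell^{-0.85},\qquad \delta_2=\ell^{-0.6}.
\]
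By~\eqref{eq:incr}, $\tau>2m$ on $\cT_a$. Let $\chi:=-\log\inf_{n\ge0}\Lambda_n^{\delta_1}\ge0$. Since $1/\Lambda_n$ is a supermartingale under $\Pp$, Ville's inequality and the total variation bound give $\Pp(\chi>y)\le e^{-y}+\delta_1\sqrt m$. Define
\[
\cG:=\cT_a\cap\cT_a^{\delta_2}\cap\{\chi\le\log\ell\}.
\]
By~\eqref{eq:typ} and the first two facts above, $\Pp(\{\tau>m\}\setminus\cT_a^{\delta_2})\le K\bD/a+\delta_2\sqrt m$. Therefore
\begin{equation}\label{eq:G}
\Pp(\cC\setminus\cG)\le K\ell^{-0.1}\log\ell,\qquad \E[\chi;\cG]\le1+\delta_1\sqrt m\log\ell\le2 .
\end{equation}

\emph{Step 1: The incorrect codewords keep their likelihood.} Define
\[
\Psi(\delta):=e^{-\ell}\sum_{w\ne W}\exp\big(i^\delta_\tau(w)\big)=\Lambda^\delta_\tau-\exp(i^\delta_\tau-\ell),
\]
where $\tau$ is always the stopping time of the \emph{unperturbed} run. We work on $\cG$.

At time $n=\tau^{\delta_2}>2m$ we have $i_n^{\delta_2}\ge\ell-2a$. So~\eqref{eq:shift} gives $\log\Lambda_n\ge i_n-\ell\ge c\ell^{0.4}-2a>3a$. By (T2), this forces $\tau^{\delta_2}>\tau$. Now (T2) for the perturbed run yields
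\begin{equation}\label{eq:up}
\Psi(\delta_2)\le\Lambda_\tau^{\delta_2}\le e^{3a}.
\end{equation}
At $\delta_1$, \eqref{eq:shift} gives $i_\tau^{\delta_1}-\ell\le2a-c\ell^{0.15}$, whereas $\Lambda_\tau^{\delta_1}\ge e^{-\chi}\ge1/\ell$. Hence
\begin{equation}\label{eq:low}
\Psi(\delta_1)\ge e^{-\chi}/2 .
\end{equation}
Let $B:=\nu P\|Z\|^2_{m,2m}=O(\ell)$. By~\eqref{eq:in}, $i_\tau^\delta(w)+B\delta^2$ is affine in $\delta$ for every $w$. It follows that $\log\Psi(\delta)+B\delta^2$ is convex. With $\theta:=\delta_1/\delta_2=\ell^{-1/4}$, this gives
\[
(1-\theta)\log\Psi(0)\ge\log\Psi(\delta_1)-\theta\log\Psi(\delta_2)-B\delta_1\delta_2 .
\]
Both $a\theta$ and $B\delta_1\delta_2$ tend to zero. So~\eqref{eq:up} and~\eqref{eq:low} imply $\log\Psi(0)\ge-2(\chi+1)$, and by~\eqref{eq:G},
\begin{equation}\label{eq:psi}
\E[\log\Psi(0);\cG]\ge-6 .
\end{equation}

\emph{Step 2: Either the posterior odds or the late errors are costly.} Let $\pi$ be the posterior probability of $\hat W$ given $(V,Y^\tau)$, and let $p:=\Pp(\cC^c,\tau>m)$. On $\cC$ we have
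\[
\Omega=\log\Psi(0)+\log\frac{\pi}{1-\pi}.
\]
Conditioning on $(V,Y^\tau)$ shows that
\[
\E\Big[\frac{1-\pi}{\pi};\,\cC,\tau>m\Big]=\E[1-\pi;\tau>m]=p .
\]
Put $\lambda:=0.9c_0m$. The inequality $\log y\ge\log\lambda-\lambda/y$ and~\eqref{eq:psi} give
\[
\E[\Omega;\cG]\ge\Pp(\cG)\log\lambda-\lambda p-6 .
\]
On $\cC^c$ we have $\Omega=i_\tau\ge0.9c_0\tau-\zeta$, so $\E[\Omega;\cC^c]\ge\lambda p-K$. Also $\E[\Omega;\cC\setminus\cG]\ge-2$. When we add these three bounds, the terms $\lambda p$ cancel, and $D\ge\E\Omega\ge\Pp(\cG)\log\lambda-K$. The lemma now follows from~\eqref{eq:G}.
\end{IEEEproof}

\subsection{The Square-Root Backoff}
Consider a MAC code in which $U_1$ and $U_2$ are constant, and write $\ell_k:=\log M_k$. From now on, $\cC$ is the event that both messages are decoded correctly. The code induces two kinds of systems, each with the noise and the stopping time of the code.
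\begin{itemize}
\item \emph{System $j$}, for $j=1,2$, has $P=P_j$, $W=W_j$ and $V=W_{3-j}$. Its output is $Y-X_{3-j}$, and $\iota=0$.
\item A \emph{sum system} has $P=P_3$, $W=(W_1,W_2)$ and $V=(T_1,T_2)$, where $T_j$ is a function of $W_j$. Its input and output are obtained from $X_1+X_2$ and $Y$ by subtracting one sequence that depends only on $V$. Here $\E\iota=H(T_1)+H(T_2)$.
\end{itemize}

\begin{lemma}\label{lem:corner}
Suppose that $\ell_3$ is large and $\ell_j\ge c_1\ell_3$. Let $D_j$ be the excess of system $j$, and let $D_3$ be that of any sum system. Then $\bD_j+\bD_3\ge c\sqrt{\ell_3}\,\Pp(\cC)$. The constants may depend on $c_1$.
\end{lemma}
\begin{IEEEproof}
Write $\ell=\ell_3$. Take $m=\lfloor\ell/(3C_3)\rfloor$, $\delta=1/(2\sqrt m)$ and $a=\kappa\sqrt\ell$, where $\kappa\le1$ is a small constant. Let $\cT$ be the intersection of the events $\cT_a$ of the two systems. On $\cT$ we have $\tau>2m$.

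We claim that $\cT$ and $\cT^\delta$ are disjoint. Suppose that both occur, and put $t:=\tau^\delta-\tau$. In each system, $i_n$ and $i_n^\delta$ have the same increments after time $2m$. Apply~\eqref{eq:incr} to whichever run is longer, together with~\eqref{eq:shift} and (T1). For both $k=j$ and $k=3$ we get
\[
O(a)=i^\delta_{\tau^\delta}-i_\tau=C_kt-\frac{P_k}{1+P_k}\frac{\sqrt m}{2}+O\big(\sqrt{a|t|}+a\big),
\]
with constants that do not depend on $\kappa$. This implies $|t|=O(\sqrt\ell)$, and then
\[
t=\frac{P_k}{(1+P_k)C_k}\,\frac{\sqrt m}{2}+O(\sqrt{\kappa\ell}),\qquad k=j,3 .
\]
With $y=\log(1+P_k)$, the first factor equals $2(1-e^{-y})/y$, which is strictly decreasing in $y$. Since $P_j<P_3$, the two equations contradict each other when $\kappa$ is small. This proves the claim.

Let $q:=\Pp(\tau>m)$ and $r:=\Pp((\cC\cup\{\tau>a\})\setminus\cT)$. Then $\Pp(\cT)\ge q-r$. The conditional total variation bound gives $\Pp(\cT^\delta)\ge\Pp(\cT)-q/2$. As $\cT$ and $\cT^\delta$ are disjoint subsets of $\{\tau>m\}$, we obtain $q\ge2(q-r)-q/2$, that is, $q\le4r$. By~\eqref{eq:typ},
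\[
\Pp(\cC)\le q+r\le5r\le K(\bD_j+\bD_3)/a .
\]
This is the desired bound.
\end{IEEEproof}

The excess of a sum system involves the energy of $X_1+X_2$, whereas~\eqref{eq:code} bounds the two energies separately. With $c_0$ and $\nu$ taken at $P=P_3$, define
\begin{equation}
J:=\E\sum_{t\le\tau}\big(c_0+\nu X_{1t}^2+\nu X_{2t}^2\big)-\ell_3\,\Pp(\cC).
\end{equation}
The following lemma, proved in Appendix~\ref{app:cross}, shows that stopping cannot make the two inputs cooperate on the scale $\sqrt N$.

\begin{lemma}\label{lem:cross}
If $\ell_3$ is large and $J<\infty$, then some sum system has $D_3\le4J+K\ell_3^{11/24}\log\ell_3$.
\end{lemma}

\subsection{Converse Proof for Theorem~\ref{thm:conv}}
\begin{IEEEproof}
We condition on $(U_1,U_2)$, apply the lemmas, and average. Since $c_0+\nu P=C$, the constraints~\eqref{eq:code} give the following bounds on the averages:
\begin{equation}\label{eq:avg}
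\E D_j\le NC_j-(1-\eps)\ell_j=(1-\eps)\Delta_j,\qquad \E J\le(1-\eps)\Delta_3 .
\end{equation}
A bound on $\Delta_k$ is trivial if $\ell_k\le\bN C_k/2$. Otherwise $\log\ell_k\ge\log N-K$. Lemma~\ref{lem:log} for system $j$ and~\eqref{eq:avg} then give~\eqref{eq:c1}.

For an incoherent code, take the sum system with no side information and nothing subtracted. By~\eqref{eq:incoh}, its average excess is at most $(1-\eps)\Delta_3$. So Lemma~\ref{lem:log} gives~\eqref{eq:c4}.

For a general code, Lemma~\ref{lem:cross}, the bound $D_3\ge-4$ and~\eqref{eq:avg} give $\Delta_3\ge-K\ell_3^{11/24}\log\ell_3$. This forces $\ell_3\le KN$ and proves~\eqref{eq:c2}.

It remains to prove~\eqref{eq:c3}. If $\ell_j\le\bN C_j/2$, it follows from~\eqref{eq:c2}. Otherwise $cN\le\ell_j\le\ell_3\le KN$. Lemmas~\ref{lem:corner} and~\ref{lem:cross} and~\eqref{eq:avg} then yield
\[
\Delta_j+4\Delta_3\ge c\sqrt N-KN^{11/24}\log N .
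\]
Since $\Delta_j\ge0$ by~\eqref{eq:c1}, the left side is at most $4(\Delta_j+\Delta_3)$. This completes the proof.
\end{IEEEproof}

\section{Conclusion and Future Work}\label{sec:end}
We have identified the points on the boundary of the $\eps$-capacity region at which stop-feedback codes must pay a square-root backoff. We have also found the second-order term, with an $O(1)$ remainder, for the AWGN channel and on the single-user faces of the Gaussian MAC.

Two parts of a complete characterization are not proved here. We expect~\eqref{eq:c4} to hold without~\eqref{eq:incoh}, but for general codes we have only~\eqref{eq:c2}. We also do not know the exact coefficient of $\sqrt N$ at the corners. It would further be of interest to extend Lemma~\ref{lem:log} to DMCs such as the binary symmetric channel, for which the question in~\cite{Yavas} remains open.

\appendices
\section{Proofs of Lemmas~\ref{lem:basic} and~\ref{lem:typ}}\label{app:typ}
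\begin{IEEEproof}[Proof of Lemma~\ref{lem:basic}]
We have $i_t-i_{t-1}=C+\nu(X_t+Z_t)^2-Z_t^2/2$. Given $(V,W,Z_1,\dots,Z_{t-1})$, which determines $\{\tau\ge t\}$, this increment has mean $c_0+\nu X_t^2$. Its absolute mean is at most a constant times that. Hence $\E i_\tau=\E\Gamma_\tau$, and so $\E\Omega\le D-\E\iota$.

Let $\phi\ge0$ be a function of $(V,Y^\tau)$. Every possible message has $\Pp(w|V)=e^{\iota-\ell}$, so a change of measure gives
\begin{equation}\label{eq:com}
\E[\phi e^{-\Omega};\cC]\le\sum_w\E_\Q[\phi;\tau<\infty,\hat W=w]=\E_\Q[\phi;\tau<\infty].
\end{equation}
Similarly, $\E e^{-i_\tau}\le1$. Taking $\phi=1$, we get $\E\Omega^-\le\E e^{-\Omega}\le2$. Thus $\E|\Omega|+\E\iota\le D+4$.

A Gaussian integral gives $\E[e^{-s(i_t-i_{t-1})}|X_t=x]=e^{-s(c_s+\nu_sx^2)}$ for $0<s<1$, where $c_s\to c_0$ and $\nu_s\to\nu$ as $s\downarrow0$. For a small fixed $s$, the process $\exp(s(0.9\Gamma_n-i_n))$ is therefore a supermartingale. Ville's inequality bounds the tail of $\zeta$. The last claim holds because $0.9\Gamma_\tau\le\Omega+\zeta$ on $\cC^c$.
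\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:typ}]
By Lemma~\ref{lem:basic} and Markov's inequality, we may discard the events $\cC^c\cap\{\tau>a\}$ and $\{\max(|\Omega|,\iota,\zeta)>a\}$ at a cost of $K\bD/a$. On what remains of $\cC\cup\{\tau>a\}$, condition (T1) holds and $\tau\le K\ell$. By~\eqref{eq:com} with $\phi=\Lambda_\tau$, we may also assume $\Lambda_\tau\le e^{2a}$ at a cost of $e^{-a}$.

If $\cF$ is determined by $(V,Y^\tau)$, then $\Pp(\cF,\Lambda_\tau\le e^{2a})\le e^{2a}\Q(\cF)$. Under $\Q$, condition (T2) fails with probability at most $e^{-3a}$, by Ville's inequality. For (T3) we use the bound
\[
\Pp\big(|\chi_h^2-h|>2\sqrt{hy}+2y\big)\le2e^{-y}
\]
for a chi-square variable with $h$ degrees of freedom~\cite[Lem.~1]{LM}. We take $y=3a$ and apply it on each of the $O(\ell^2)$ intervals, to $Y$ under $\Q$ and to $Z$ under $\Pp$. This gives the first two conditions in (T3) at a cost of $K\ell^2e^{-a}$. They imply $\|X\|_{r,n}^2\le2\|Y\|_{r,n}^2+2\|Z\|_{r,n}^2\le K(h+a)$. Also $|\langle X,Z\rangle_{r,n}|\le\sqrt{2a}\,\|X\|_{r,n}$ except with probability $2e^{-a}$ on each interval, which gives the third condition. Since $\ell^2e^{-a}\le K/a$, this proves~\eqref{eq:typ}.

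Finally,
\[
i_n-i_r-Ch=\nu\big(\|Y\|^2_{r,n}-(1+P)h\big)-\tfrac12\big(\|Z\|_{r,n}^2-h\big),
\]
which gives the first bound in~\eqref{eq:incr}. The case $r=0$, $n=\tau$, combined with (T1), gives the last.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:cross}}\label{app:cross}
\begin{IEEEproof}
Write $\ell=\ell_3$. If $J>\ell$, the sum system with no side information and nothing subtracted has $D_3\le2(J+\ell)\le4J$. We may therefore assume that $J\le\ell$. Define the survival probabilities $g_{jt}:=\Pp(\tau\ge t|W_j)$. They are nonincreasing in $t$, and they satisfy
\begin{equation}\label{eq:surv}
\Pp(g_{j\tau}\le y)\le y,\qquad \E\sum_tg_{jt}X_{jt}^2\le K\ell .
\end{equation}

\emph{Step 1: Choice of the system.} For each $j$, choose a partition of the messages of user $j$, with cell label $T_j$, and a sequence $\mu_j(T_j)$ for each cell, so as to minimize
\begin{equation}\label{eq:min}
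\nu\,\E\sum_tg_{jt}\big(X_{jt}-\mu_{jt}(T_j)\big)^2+2H(T_j).
\end{equation}
A minimizer exists, since there are finitely many partitions and the best $\mu_{jt}$ is a weighted mean. Put $\bar X_j:=X_j-\mu_j(T_j)$. We use the sum system with input $X:=\bar X_1+\bar X_2$, and denote its excess by $D$. Let $S_n:=\langle\bar X_1,\bar X_2\rangle_{0,n}$. Comparing the minimizer with the trivial partition and $\mu_j=0$ shows that
\begin{equation}\label{eq:DJ}
D\le J+2\nu\,\E S_\tau ,
\end{equation}
and that the energy bound in~\eqref{eq:surv} also holds for $\bar X_j$.

For a finitely supported sequence $v$, put $F_v:=\nu\sum_tg_{jt}(2v_t\bar X_{jt}-v_t^2)$. Suppose that the set $\{F_v>s\}$ occupies a fraction $p>0$ of some cell. Make this part a new cell, and add $v$ to its sequence $\mu_j$. Per unit probability of the old cell, the first term of~\eqref{eq:min} falls by more than $ps$. The second term rises by at most $2p\log(e/p)$. Minimality forces $p\le e^{1-s/2}$. Averaging over the cells gives
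\begin{equation}\label{eq:tail}
\Pp(F_v>s)\le e^{1-s/2}.
\end{equation}

\emph{Step 2: Removing the weights.} Let $n_1:=10\ell/c_0$. Fix a sequence $u$ and a number $s\ge1$. We claim that, outside an event of probability $\ell^3e^{-s/2}$,
\begin{equation}\label{eq:sn}
|\langle\bar X_j,u\rangle_{r,n}|\le K\sqrt{s/g_{jn}}\;\|u\|_{r,n}\quad\text{for all }0\le r<n\le n_1\text{ with }g_{jn}\ge\ell^{-2}.
\end{equation}
We drop the index $j$. Apply~\eqref{eq:tail} to the vectors $v=\pm\beta\,u1_{(b,n]}/\|u\|_{b,n}$, for all $b<n\le n_1$ with $\|u\|_{b,n}>0$, and for all $\beta=2^k\sqrt s$ with $0\le k\le1+\log_2\ell$. There are $O(\ell^2\log\ell)$ such vectors. Suppose that $F_v\le s$ for all of them. Choosing $\beta$ between $\sqrt{s/g_{b+1}}$ and twice this value gives
\[
\Big|\sum_{b<t\le n}g_tu_t\bar X_t\Big|\le K\sqrt{sg_{b+1}}\,\|u\|_{b,n}.
\]
Put $y_r:=0$ and $y_t:=1/g_t$ for $t>r$. Summation by parts gives
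\[
\langle\bar X,u\rangle_{r,n}=\sum_{b=r}^{n-1}(y_{b+1}-y_b)\sum_{b<t\le n}g_tu_t\bar X_t .
\]
Since $\sum_b(y_{b+1}-y_b)/\sqrt{y_{b+1}}\le2\sqrt{y_n}$, the claim follows.

Now take $j=1$, $s=10\log\ell$ and $u=\bar X_2$, which is independent of $W_1$. Let $\cX$ be the event that~\eqref{eq:sn} fails or $g_{1\tau}<\ell^{-2}$. Then $\Pp(\cX)\le2\ell^{-2}$. If $S_\tau-S_r>0$, then $\|\bar X_2\|_{r,\tau}\le\|X\|_{r,\tau}$. Hence, on $\cX^c\cap\{\tau\le n_1\}$,
\begin{equation}\label{eq:xi}
S_\tau-S_r\le\xi\,\|X\|_{r,\tau}\quad\text{for all }r\le\tau,\qquad\text{where }\xi:=K\sqrt{(\log\ell)/g_{1\tau}} .
\end{equation}
By~\eqref{eq:surv}, $\E[\xi^2;\cX^c]\le K\log^2\ell$.

\emph{Step 3: Atypical runs.} We always have $2\nu S_\tau\le\frac\nu2\|X\|_{0,\tau}^2\le\Gamma_\tau/2$. On $\cB:=\{\Gamma_\tau>10\ell\}$ we also have $\Omega\ge0.9\Gamma_\tau-\zeta-\ell\ge0.8\Gamma_\tau-\zeta$. So Lemma~\ref{lem:basic} gives
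\begin{equation}\label{eq:B}
\E[2\nu S_\tau;\cB\cup\cX]\le\tfrac58\bD+K,\qquad \Pp(\cB\cup\cX)\le K\bD/\ell .
\end{equation}
Outside $\cB$ we have $\tau\le n_1$.

Set $a:=\lfloor\ell^{3/4}\rfloor$ and $\eta:=\ell^{-1/12}$. By~\eqref{eq:incr}, there is an integer $n_0\in(a,n_1]$ such that $n_0<\tau\le n_0+K\sqrt{a\ell}$ on $\cT_a$. Define
\[
\cG:=\big(\cT_a\cap\{g_{1n_0}\ge\eta,\ g_{2n_0}\ge\eta\}\big)\setminus(\cB\cup\cX),\qquad \cF:=(\cG\cup\cB\cup\cX)^c .
\]
The event $\cF$ is covered by $\cC^c$, by $\cC\setminus\cT_a$, and by the two events $\{\tau\ge n_0,\ g_{jn_0}<\eta\}$. Each of the last two has probability at most $\eta$. Lemmas~\ref{lem:basic} and~\ref{lem:typ} therefore give $\E[\Gamma_\tau;\cF]\le K\ell(\bD/a+\eta)$. By~\eqref{eq:xi} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:F}
\E[S_\tau;\cF]\le K\Big(\sqrt{\ell\bD/a}+\sqrt{\ell\eta}\Big)\log\ell .
\end{equation}

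\emph{Step 4: Typical runs.} On $\cG$, \eqref{eq:incr} gives $\|X\|^2_{n_0,\tau}\le K\sqrt{a\ell}$. So~\eqref{eq:xi} yields
\begin{equation}\label{eq:win}
\E[S_\tau-S_{n_0};\cG]\le K(a\ell)^{1/4}\log\ell .
\end{equation}
Let $\hat X_j$ consist of the first $n_0$ coordinates of $\bar X_j$ if $g_{jn_0}\ge\eta$, and let it be zero otherwise. Then $\hat S:=\langle\hat X_1,\hat X_2\rangle$ equals $S_{n_0}$ on $\cG$, and $\E\|\hat X_j\|^2\le K\ell/\eta$. Integrating~\eqref{eq:sn} over $s$ shows that $\E\exp(c\eta\langle\hat X_j,u\rangle^2)\le K\ell^3$ for every unit vector $u$. The Donsker--Varadhan inequality $\E_\rho f\le D(\rho\|\rho_0)+\log\E_{\rho_0}e^f$ then gives
\begin{equation}\label{eq:dv}
\E_\rho\langle\hat X_j,u\rangle^2\le K\big(D(\rho\|P_{W_j})+\log\ell\big)/\eta
\end{equation}
for every law $\rho$ of $W_j$. In particular, $\E\hat S^2\le K\ell\eta^{-2}\log\ell$, by independence. The event $\{\tau>a,\ \hat S\ne0\}\setminus\cG$ has probability at most $K\bD/a$, by~\eqref{eq:typ} and~\eqref{eq:B}. Since $\cG\subset\{\tau>a\}$, it follows that
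\begin{equation}\label{eq:swap}
\E[\hat S;\cG]\le\E[\hat S;\tau>a]+K\eta^{-1}\sqrt{\ell\bD/a}\,\log\ell .
\end{equation}

It remains to bound the effect of the first $a$ outputs. Let $\tilde Y:=(X_{2t}+Z_t)_{t\le a}$ if $g_{2n_0}\ge\eta$, and let $\tilde Y$ be a dummy symbol otherwise. The Gaussian capacity bound, the concavity of $\mathsf C$ and~\eqref{eq:surv} give
\[
I(W_2;\tilde Y)\le\log2+a\,\mathsf C\big(K\ell/(\eta a)\big)\le Ka\log\ell .
\]
Put $\omega:=\E[\hat X_2|\tilde Y]$. Applying~\eqref{eq:dv} to the posterior of $W_2$ given $\tilde Y$, with $u$ in the direction of $\omega$, we get $\E\|\omega\|^2\le K\eta^{-1}a\log\ell$. Unless $\tilde Y$ is the dummy symbol, in which case $\hat S=0$, the event $\{\tau>a\}$ is determined by $(W_1,\tilde Y)$. Moreover, $W_1$ is independent of $(W_2,\tilde Y)$. Using~\eqref{eq:dv} for $j=1$, we obtain
\begin{equation}\label{eq:early}
\E[\hat S;\tau>a]\le\E|\langle\hat X_1,\omega\rangle|\le K\eta^{-1}\sqrt a\,\log\ell .
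\end{equation}

\emph{Step 5: Conclusion.} We have $\sqrt{\ell\eta}=\ell^{11/24}$, $\sqrt a/\eta\le\ell^{11/24}$, $(a\ell)^{1/4}\le\ell^{7/16}$ and $\sqrt{\ell/a}/\eta=O(\ell^{5/24})$. Combining \eqref{eq:B}--\eqref{eq:win}, \eqref{eq:swap} and~\eqref{eq:early} gives
\[
2\nu\,\E S_\tau\le\tfrac58\bD+K\ell^{5/24}\sqrt{\bD}\,\log\ell+K\ell^{11/24}\log\ell\le\tfrac34\bD+K\ell^{11/24}\log\ell .
\]
Substituting this into~\eqref{eq:DJ} yields $D\le4J+K\ell^{11/24}\log\ell$.
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u. Feedback in the non-asymptotic regime. \emph{IEEE Trans. on Inform. Th.}, 57(8):4903--4925, 2011.
\bibitem{YT} R.~C. Yavas and V.~Y.~F. Tan. Variable-length feedback codes over known and unknown channels with non-vanishing error probabilities. arXiv:2401.16726, 2024.
\bibitem{Yavas} R.~C. Yavas. A tight second-order converse bound for variable-length feedback codes. arXiv:2609.11368, 2026.
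\bibitem{YKE} R.~C. Yavas, V.~Kostina, and M.~Effros. Variable-length sparse feedback codes for point-to-point, multiple access, and random access channels. \emph{IEEE Trans. on Inform. Th.}, 2024. arXiv:2103.09373.
\bibitem{TP} K.~F. Trillingsgaard and P.~Popovski. Variable-length coding for short packets over a multiple access channel with feedback. In \emph{Proc. Intl. Symp. on Wireless Communications Systems}, pages 796--800, 2014.
\bibitem{TT} L.~V. Truong and V.~Y.~F. Tan. On Gaussian MACs with variable-length feedback and non-vanishing error probabilities. \emph{IEEE Trans. on Inform. Th.}, 2018. arXiv:1609.00594.
\bibitem{TYDP} K.~F. Trillingsgaard, W.~Yang, G.~Durisi, and P.~Popovski. Common-message broadcast channels with feedback in the nonasymptotic regime: Stop feedback. arXiv:1607.03519, 2016.
\bibitem{Dueck} G.~Dueck. The strong converse of the coding theorem for the multiple-access channel. \emph{J. Combin. Inform. System Sci.}, 6(3):187--196, 1981.
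\bibitem{Ahlswede} R.~Ahlswede. An elementary proof of the strong converse theorem for the multiple-access channel. \emph{J. Combin. Inform. System Sci.}, 7(3):216--230, 1982.
\bibitem{Kosut} O.~Kosut. A second-order converse bound for the multiple-access channel via wringing dependence. \emph{IEEE Trans. on Inform. Th.}, 68(6):3552--3584, 2022.
\bibitem{TanA} V.~Y.~F. Tan. Second-order asymptotics for the Gaussian multiple-access channel at corner points. arXiv:2608.18231, 2026.
\bibitem{TanB} V.~Y.~F. Tan. Second-order asymptotics for the Gaussian MAC on the relative interior of the sum-rate face. arXiv:2609.18013, 2026.
\bibitem{EL} R.~Eldan and J.~R. Lee. Regularization under diffusion and anticoncentration of the information content. \emph{Duke Math. J.}, 167(5):969--993, 2018.
\bibitem{Lorden} G.~Lorden. On excess over the boundary. \emph{Ann. Math. Statist.}, 41(2):520--527, 1970.
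\bibitem{LM} B.~Laurent and P.~Massart. Adaptive estimation of a quadratic functional by model selection. \emph{Ann. Statist.}, 28(5):1302--1338, 2000.
\end{thebibliography}
\end{document}
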